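# Circular and ordinary System T are equivalent at all types, level by level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das proved that the level-$n$ fragment $CT_n$ of circular System T corresponds to the level-$(n+1)$ fragment $T_{n+1}$ of Gödel's T over the type 1 theory. We interpret the whole theory $CT_n$ in $T_{n+1}$, at all types, by a direct polynomial-time translation. If the level restriction is imposed only on the arguments that a loop can acquire, the translation is a definitional equivalence. For Das's own fragments, we show that the definable functionals coincide exactly at the types of level at most $n+1$. We also show that every translation from $T_{n+1}$ into $CT_n$ has non-elementary size blow-up.

## 1. Results

$T_m$ is Gödel's quantifier-free theory T with recursion restricted to types of level at most $m$. The theory $CT$ replaces recursors by circular typing derivations satisfying a progress condition. In $CT_n$, all types in these derivations have level at most $n$. Section 2 gives the details.

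### Previous work

Das [D1, D2] proved the following.

* **(K1)** Every closed $T_{n+1}$-term of level at most $n+1$ is equal to a $CT_n$-term, provably in the union of the two theories [D1, §5].
* **(K2)** Every type 1 function definable in $CT_n$ is definable in $T_{n+1}$. If $CT_n$ proves an equation of level at most 1, then $T_{n+1}$ proves an arithmetised version of it, about the codes of the two terms [D1, §7].
* **(K3)** $CT$ and T define the same functionals in the full set-theoretic model [D1, §8]. This result is semantic. Das remarks, without proof, that it could be refined by level.

Kuperberg, Pinault and Pous [KPP] proved that a circular system with lists defines the same numerical functions as T. They asked for a direct and uniform translation in the presence of contraction. Later comparisons of definable functions appear in [CD] and [BLKO]. Leigh and Wehr [LW] and Grotenhuis and Otten [GO] translate cyclic proofs directly into inductive proofs in logics with quantifiers. To my knowledge, (K1) and (K2) remain the best comparison of the theories $CT_n$ and $T_{n+1}$.

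### New results

We use a fragment $CT_n^+\supseteq CT_n$, defined in Section 2. It bounds by $n$ only the levels of the new arguments that a loop can acquire. Inherited parameters and the acyclic parts of a derivation are unrestricted.

A *translation* replaces constants by closed terms of the same type and changes nothing else. *Size* counts symbols, with types written out and circular derivations given as finite graphs.

**Theorem 1.** For every $n\ge0$ there are polynomial-time translations $*:CT_n^+\to T_{n+1}$ and $\dagger:T_{n+1}\to CT_n^+$ with the following properties, for terms and formulas of arbitrary types.

1. $CT_n^+\vdash\varphi$ iff $T_{n+1}\vdash\varphi^*$, and $T_{n+1}\vdash\psi$ iff $CT_n^+\vdash\psi^\dagger$.
2. $CT_n^+\vdash s^{*\dagger}=s$ and $T_{n+1}\vdash t^{\dagger*}=t$.
3. For Das's original fragment, $CT_n+T_{n+1}$ is a definitional extension of $T_{n+1}$. It proves $s=s^*$ for every term $s$, and it proves $\varphi$ iff $T_{n+1}\vdash\varphi^*$.

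Part 3 removes both the type restriction and the arithmetisation from (K2). It also makes (K3) provable inside the theories, with the exact level. The next two theorems show that a two-way statement at all types, or in polynomial time, requires enlarging $CT_n$.

**Theorem 2.** The closed terms of $CT_n$ and $T_{n+1}$ denote the same functionals of type $\sigma$ if and only if $\operatorname{lev}\sigma\le n+1$.

Put $2_0=1$ and $2_{j+1}=2^{2_j}$.

**Theorem 3.** For every $n$ there are closed $T_{n+1}$-terms $t_j:N\to N$ ($j\geq1$) of size $2^{O(j)}$ such that every closed $CT_n$-term denoting the same function as $t_j$ has size greater than $2_j$.

The construction also gives a direct and uniform translation for lists, as asked in [KPP] (Section 7).

The polynomial bounds concern terms and formulas, not proofs. The equalities obtained are provable equalities, not conversions, so the question about definitional equality in [GO] is not addressed.

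The idea is to record the history of recursive calls. The progress condition makes each history a bad sequence in the sense of Dickson's lemma, and bad sequences have lexicographic ranks. A provable uniqueness principle then removes the dependence on the history. The same principle handles parameters of high type.

## 2. Setting

### Theories

Types are built from $N$ by $\to$, with $\operatorname{lev}N=0$ and $\operatorname{lev}(\sigma\to\tau)=\max(1+\operatorname{lev}\sigma,\operatorname{lev}\tau)$.

We use the theories of [D1]. They have typed combinators, zero and successor with their axioms, and equality at every type with reflexivity and the Leibniz axioms. They are closed under classical propositional logic, substitution, and two further rules:

* **(ER)** From $s\vec x=t\vec x$, with $\vec x$ fresh, infer $s=t$.
* **(Ind)** From $\varphi(0)$ and $\varphi(x)\to\varphi(x+1)$ infer $\varphi(t)$, for quantifier-free $\varphi$.

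We include the conditional in all theories, since it is definable in $T_0$. The theory $T_m$ has recursors with
$$\mathrm{rec}\,s\,t\,\vec x\,0=s\vec x,\qquad \mathrm{rec}\,s\,t\,\vec x\,(y+1)=t\,\vec x\,y\,(\mathrm{rec}\,s\,t\,\vec x\,y),$$
where the result type has level at most $m$. It contains primitive recursive arithmetic, PRA.

We use $\lambda$-notation. The usual translation of natural deduction into sequent calculus compiles it into Das's combinators in polynomial time. By (ER), the laws $\beta$ and $\eta$ hold, and a provable equation may be used under $\lambda$. We write $0$ for the zero functional of any type.

A formula is *numerical* if it is a Boolean combination of equations of type $N$. For numerical $P$, write $[P\,?\,s:t]$ for definition by cases. The following rule is derivable.

* **(E)** If $P$ is numerical and $z$ is not free in $P$, then from $P\to s=t$ infer $P\to\lambda z.s=\lambda z.t$.

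Indeed, write $P$ as $p=0$. The premiss gives $[p=0\,?\,s:t]=t$. Abstract $z$ on both sides, and under the hypothesis $p=0$ replace the test $p$ by $0$ using Leibniz.

### Circular derivations

A *circuit* is a finite rooted graph. Each node $v$ is labelled by a rule instance with conclusion $\Gamma_v\Rightarrow\tau_v$, and its ordered successors $w,w'$ carry the premisses. To $v$ we associate an unknown $f_v:\Gamma_v\to\tau_v$ and a *node equation*.

| Rule | Conclusion | Premisses | Node equation |
|---|---|---|---|
| id | $\sigma\Rightarrow\sigma$ | | $f_vx=x$ |
| 0 | $\Rightarrow N$ | | $f_v=0$ |
| s | $N\Rightarrow N$ | | $f_vx=x+1$ |
| ex, wk, cntr | $\Gamma\Rightarrow\tau$ | $\Gamma'\Rightarrow\tau$ | $f_v\vec x=f_w\vec x'$ |
| cut | $\Gamma\Rightarrow\tau$ | $\Gamma\Rightarrow\sigma$ and $\Gamma,\underline\sigma\Rightarrow\tau$ | $f_v\vec x=f_{w'}\vec x\,(f_w\vec x)$ |
| L | $\Gamma,\rho\to\sigma\Rightarrow\tau$ | $\Gamma\Rightarrow\rho$ and $\Gamma,\underline\sigma\Rightarrow\tau$ | $f_v\vec xy=f_{w'}\vec x\,(y(f_w\vec x))$ |
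| R | $\Gamma\Rightarrow\sigma\to\tau$ | $\Gamma,\underline\sigma\Rightarrow\tau$ | $f_v\vec x=\lambda y.f_w\vec xy$ |
| cond | $\Gamma,N\Rightarrow\tau$ | $\Gamma\Rightarrow\tau$ and $\Gamma,N\Rightarrow\tau$ | $f_v\vec xy=[y=0\,?\,f_w\vec x:f_{w'}\vec x(y-1)]$ |

Here $\vec x'$ results from exchanging two adjacent entries of $\vec x$, or deleting or duplicating the last one.

The underlined positions are *fresh*. Every other antecedent position of a premiss is *inherited* from the evident position of the conclusion, which has the same type. The last position of the right premiss of cond is inherited *strictly*. A circuit is *progressing* if every infinite path has a tail carrying a chain of inherited $N$-positions with infinitely many strict steps.

A regular coderivation $D$ is the unfolding of a circuit. Its *minimal circuit* has the distinct sub-coderivations of $D$ as nodes. It can be computed from any circuit for $D$ in polynomial time by partition refinement.

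The theory $CT$ has a constant for each progressing regular coderivation, and no recursors. If $D$ ends with the rule $\mathsf r$ applied to $D_1,\dots,D_l$, it has the axiom $D=\mathsf r\,D_1\cdots D_l$, where $\mathsf r$ is read as a combinator. (Das builds these axioms into the syntax by identifying terms with their unfoldings.) By (ER) and case distinction, these axioms are equivalent to the node equations. The full set-theoretic model $\mathfrak N$ interprets all these constants [D1, §4].

$CT_n$ keeps the coderivations in which every type has level at most $n$.

**Definition.** $CT_n^+$ keeps the coderivations whose minimal circuits satisfy two conditions:

* **(C1)** A fresh position created by an edge on a cycle has level at most $n$.
* **(C2)** If $v$ lies on a cycle, then every argument type of $\tau_v$ has level at most $n$. Equivalently, $\operatorname{lev}\tau_v\le n+1$.

Clearly $CT_n\subseteq CT_n^+\subseteq CT$.

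## 3. Size-change recursion inside $T_m$

Fix $m\ge1$. In this section $\vdash$ is provability in $T_m$, or in any extension by constants and quantifier-free axioms that is closed under the same rules. Terms may have free parameters of any type.

Terms form the *provably unique solution* of some equations if they provably satisfy them, and any terms that provably satisfy them are provably equal to these terms.

Let $X=N\to\rho$ have level at most $m$. For $F:X$ and a numerical formula $P(w)$, put
$$F|_P=\lambda w.[P(w)\,?\,Fw:0].$$

### Lexicographic recursion

The reduction of lexicographic recursion to higher-type primitive recursion is classical (see [T]). We need uniqueness as well, using only the rules above.

**Lemma 4.** Let $r_0,\dots,r_{d-1}:N\to N$ be closed $T_0$-terms. Write $w\prec z$ if $(r_{d-1}w,\dots,r_0w)$ is lexicographically smaller than $(r_{d-1}z,\dots,r_0z)$. There is a closed $T_m$-term $Y$ such that, for every $\Phi:X\to X$, the term $Y\Phi$ is the provably unique solution $F$ of
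$$Fz=\Phi\,(F|_{\prec z})\,z.\tag{1}$$
It has the form $Y=Jr_{d-1}(\cdots(Jr_0Y_0))$, where $J$ and $Y_0$ depend only on $X$.

*Proof.* We use induction on $d$. For $d=0$, take $Y_0=\lambda\Phi.\Phi0$.

For $d>0$, let $r=r_{d-1}$, and let $\prec'$ and $Y'$ belong to the remaining ranks. Define
$$\begin{aligned}
g\oplus_a h&=\lambda w.[rw<a\,?\,gw:[rw=a\,?\,hw:0]],\\
\Phi_{a,g}&=\lambda hz.[rz=a\,?\,\Phi(g\oplus_a h)z:0],\\
A_0&=0,\qquad A_{a+1}=A_a\oplus_a Y'\Phi_{a,A_a},\\
Y\Phi z&=Y'\Phi_{rz,A_{rz}}\,z.
\end{aligned}$$
This uses one recursor, at type $X$. Abstracting $r$ and $Y'$ gives $J$.

*Existence.* Put $F=Y\Phi$ and $B_a=Y'\Phi_{a,A_a}$. Then $\vdash rw=a\to B_aw=Fw$. Comparing values at $w$ and applying (ER) gives
$$F|_{r<a}\oplus_a B_a=F|_{r<a+1},\tag{2}$$
$$F|_{r<rz}\oplus_{rz}(B_{rz}|_{\prec'z})=F|_{\prec z}.\tag{3}$$
By (2), Leibniz and (Ind), $\vdash A_a=F|_{r<a}$. The equation for $Y'$ and (3) now give
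$$Fz=B_{rz}z=\Phi\big(A_{rz}\oplus_{rz}(B_{rz}|_{\prec'z})\big)z=\Phi(F|_{\prec z})z.$$

*Uniqueness.* Let $F$ provably satisfy (1), and now put $B_a=F|_{r=a}$. Equations (2) and (3) hold for the same reason as before. We have
$$\vdash B_az=\Phi_{a,F|_{r<a}}\,(B_a|_{\prec'z})\,z.$$
Indeed, both sides are $0$ if $rz\ne a$, and otherwise this follows from (1) and (3). Uniqueness for $Y'$ gives $\vdash B_a=Y'\Phi_{a,F|_{r<a}}$.

By (2), $F|_{r<a}$ therefore satisfies the recursion defining $A_a$. So (Ind) gives $A_a=F|_{r<a}$. Hence $Fz=B_{rz}z=Y\Phi z$, and (ER) finishes the proof. ∎

### Bad sequences

A sequence $x^0,\dots,x^l$ in $\mathbb N^k$ is *bad* if there are no $i<j$ with $x^i\le x^j$ coordinatewise. The next lemma is a form of the standard ordinal bound for Dickson's lemma (compare [S, FFSS]).

**Lemma 5.** There are functions $r_0,\dots,r_k$ on finite sequences in $\mathbb N^k$, primitive recursive uniformly in $k$ and the index, for which PRA proves the following. If $h^\frown y$ is bad, then $(r_k,\dots,r_0)$ is lexicographically smaller at $h^\frown y$ than at $h$.

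*Proof.* A *pattern* is a vector $b\in(\mathbb N\cup\{\square\})^k$. A vector $x$ *matches* $b$ if $x_i=b_i$ whenever $b_i\ne\square$.

Define a list of patterns $L(h)$ by recursion on $h$. For the empty sequence it consists of $(\square,\dots,\square)$. To form $L(h^\frown x)$, remove the first entry $b$ of $L(h)$ that $x$ matches, and append all patterns $b[i:=a]$ with $b_i=\square$ and $a<x_i$. If there is no such entry, change nothing. Let $r_j(h)$ count the entries of $L(h)$ with exactly $j$ occurrences of $\square$.

We claim that if no member of $h$ is $\le y$, then $y$ matches an entry of $L(h)$. This is a primitive recursive statement, and we prove it by induction on the length of $h$. In the step from $h$ to $h^\frown x$, the only case to check is that $y$ matches the removed entry $b$. Since $x\not\le y$, there is $i$ with $y_i<x_i$. Both vectors match $b$, so $b_i=\square$. Then $y$ matches the new entry $b[i:=y_i]$.

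Thus, if $h^\frown y$ is bad, passing from $L(h)$ to $L(h^\frown y)$ removes an entry and adds only entries with fewer occurrences of $\square$. ∎

### Fixed points

Let $\rhd$ be a primitive recursive relation on $\mathbb N$. A *run* is a nonempty finite sequence $c_0\rhd\dots\rhd c_l$, coded as a number. We write $f|_{c\rhd}$ for the restriction of $f$ to those $c'$ with $c\rhd c'$.

**Proposition 6.** Let $\mu:\mathbb N\to\mathbb N^k$ be primitive recursive, and suppose PRA proves that $\mu$ maps every run to a bad sequence. There is a closed $T_m$-term $\mathrm{Fix}$ with the following property. If $\Psi:X\to X$ satisfies
$$\vdash\Psi fc=\Psi(f|_{c\rhd})c\tag{4}$$
for fresh variables $f,c$, then $\mathrm{Fix}\,\Psi$ is the provably unique solution of $f=\Psi f$.

*Proof.* From (4) and (E) we get the following rule, for numerical $P$ and fresh $c'$:
$$\text{from }\ P\wedge c\rhd c'\to fc'=gc'\ \text{ infer }\ P\to\Psi fc=\Psi gc.\tag{5}$$

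Rank a sequence by applying Lemma 5 to its image under $\mu$. Let $\prec$ and $Y$ be given by Lemma 4 for these ranks. Define
$$\Phi Fh=[\,h\text{ is a run}\ ?\ \Psi\,(\lambda c.F(h^\frown c))\,(\operatorname{last}h):0\,].\tag{6}$$
If $h$ is a run and $\operatorname{last}h\rhd c$, then $h^\frown c$ is a run, so $h^\frown c\prec h$. Rule (5) gives $\vdash\Phi Fh=\Phi(F|_{\prec h})h$ for a variable $F$. By Lemma 4, $Y\Phi$ is therefore the provably unique fixed point of $\Phi$. From now on put
$$F=Y\Phi,\qquad f=\mathrm{Fix}\,\Psi=\lambda c.F\langle c\rangle.$$

*The history can be forgotten.* Let $a$ be a fresh variable, and let $Q(h)$ say that both $h$ and $a^\frown h$ are runs. Put
$$F'=\lambda h.[Q(h)\,?\,F(a^\frown h):Fh].$$
If $h$ is a run and $\operatorname{last}h\rhd c$, then $Q(h^\frown c)\leftrightarrow Q(h)$. We prove $F'h=\Phi F'h$ by cases.

* If $h$ is not a run, both sides are $0$.
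* If $h$ is a run and $\neg Q(h)$, then $F'h=\Psi(\lambda c.F(h^\frown c))(\operatorname{last}h)$. This equals $\Phi F'h$ by (5).
* If $Q(h)$, then $F'h=\Psi(\lambda c.F(a^\frown h^\frown c))(\operatorname{last}h)$. This also equals $\Phi F'h$ by (5).

By uniqueness, $\vdash F'=F$. In particular $\vdash a\rhd c\to F\langle a,c\rangle=F\langle c\rangle$. One more use of (5) gives
$$fa=\Psi(\lambda c.F\langle a,c\rangle)a=\Psi fa.$$

*Uniqueness.* Suppose $\vdash g=\Psi g$. By (5), the term $\lambda h.[h\text{ is a run}\,?\,g(\operatorname{last}h):0]$ is provably a fixed point of $\Phi$. So it equals $F$, and evaluating at $\langle c\rangle$ gives $gc=fc$. ∎

### Systems of equations

We use the size-change condition of Lee, Jones and Ben-Amram [LJB]. Its connections with multiple recursion and with Dickson-style termination arguments are known [B, VCW]. The point here is that existence and uniqueness are provable in $T_m$, at the level of the unknowns.

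Consider a finite directed multigraph with vertices $1,\dots,M$. Each vertex $v$ has an arity $k_v$ and a type $\rho_v$ of level at most $m$. Each edge from $v$ to $w$ carries *arcs* $i\to j$, with $1\le i\le k_v$ and $1\le j\le k_w$, some of them marked strict. Assume the *size-change condition*: every infinite path has a tail carrying a chain of arcs of which infinitely many are strict.

An arc $i\to j$ *holds of* $(\vec x,\vec y)$ if $x_i\ge y_j$, with $x_i>y_j$ when the arc is strict. Let $E_{vw}(\vec x,\vec y)$ say that all arcs of some edge from $v$ to $w$ hold.

Take unknowns $g_v:N^{k_v}\to\rho_v$. A system $g_v=\Theta_v\vec g$ is *local* if, for variables $\vec g,\vec x$ and every $v$,
$$\vdash\Theta_v\,\vec g\,\vec x=\Theta_v\,\big(\lambda\vec y.[E_{vw}(\vec x,\vec y)\,?\,g_w\vec y:0]\big)_{w\le M}\ \vec x.$$

**Theorem 7.** From the graph and the types one can compute, in polynomial time, closed $T_m$-terms $S_v$ such that every local system has the provably unique solution $g_v=S_v\vec\Theta$.

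*Proof.* A *configuration* is a code $\langle v,\vec x\rangle$ with $|\vec x|=k_v$. Let $\rhd$ relate only configurations, with
$$\langle v,\vec x\rangle\rhd\langle w,\vec y\rangle\iff E_{vw}(\vec x,\vec y).$$
Put $\mu\langle v,\vec x\rangle=(v,M-v,\vec x,0,\dots,0)$, of length $k=2+\max_vk_v$. Let $\mu$ be zero on other numbers.

*PRA proves that runs are mapped to bad sequences.* The *summary* of a nonempty finite path consists of its endpoints and a set of arcs. It has an arc $i\to j$ if a chain of arcs along the path joins $i$ to $j$. This arc is strict if some such chain contains a strict arc.

There are finitely many summaries, and the summary of a path extended by an edge depends only on the old summary and that edge. So PRA proves, by induction on the distance, that any two configurations at different places in a run satisfy, in their order, one of these finitely many summaries.

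If $\mu\langle v,\vec x\rangle\le\mu\langle w,\vec y\rangle$, then $v=w$ and $\vec x\le\vec y$. It therefore suffices to show in PRA, separately for each summary $\gamma$ of a closed path, that $\gamma$ cannot hold of $(\vec x,\vec y)$ when $\vec x\le\vec y$.

In the metatheory, apply the size-change condition to the infinite repetition of this closed path. We obtain an infinite chain of $\gamma$-arcs with infinitely many strict ones. Hence there is a closed chain $i_0\to i_1\to\dots\to i_l=i_0$ of $\gamma$-arcs containing a strict arc. For this fixed chain, PRA derives
$$x_{i_0}\ge y_{i_1}\ge x_{i_1}\ge\dots\ge y_{i_l}\ge x_{i_0}$$
with one inequality strict, a contradiction.

*Reduction to one unknown.* Write $\rho_v=\vec\alpha_v\to N$, and let $\rho=\vec\alpha_1\to\dots\to\vec\alpha_M\to N$. This type has level at most $m$. Let $\mathrm{in}_v:\rho_v\to\rho$ add dummy arguments, and let $\mathrm{out}_v:\rho\to\rho_v$ supply zeros for them. Define
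$$\mathrm{pack}\,\vec g\,\langle v,\vec x\rangle=\mathrm{in}_v(g_v\vec x),\qquad \mathrm{unpack}_v\,f\,\vec x=\mathrm{out}_v(f\langle v,\vec x\rangle),$$
where $\mathrm{pack}\,\vec g$ is $0$ outside the configurations. Then $\vdash\mathrm{unpack}_v(\mathrm{pack}\,\vec g)=g_v$.

Put $\Psi=\mathrm{pack}\circ\vec\Theta\circ\mathrm{unpack}$. Since $\mathrm{out}_w0=0$, (ER) gives
$$\mathrm{unpack}_w(f|_{\langle v,\vec x\rangle\rhd})=\lambda\vec y.[E_{vw}(\vec x,\vec y)\,?\,\mathrm{unpack}_wf\,\vec y:0].$$
So locality implies (4). Unpacking a fixed point of $\Psi$ gives a solution of the system, and packing a solution gives a fixed point. By Proposition 6, $S_v\vec\Theta=\mathrm{unpack}_v(\mathrm{Fix}\,\Psi)$ is the provably unique solution.

*Complexity.* The terms for $\rhd$, $\mu$, pack and unpack are explicit case distinctions of polynomial size. The predicate "is a run" and the ranks are obtained by applying fixed $T_0$-terms to $\rhd$, $\mu$ and numerals at most $k$. The term $Y$ contains $k+1$ copies of $J$, at types of polynomial size. The summaries occur only in the correctness proof. ∎

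## 4. Proof of Theorem 1

**Proposition 8.** The node equations of a progressing circuit satisfying (C1) and (C2) have a solution by closed $T_{n+1}$-terms, computable in polynomial time. It is the provably unique solution in $T_{n+1}$ and in every extension as in Section 3.

*Proof.* Treat the strongly connected components in reverse topological order. The unknowns of components already treated are regarded as parameters. For a node on no cycle, the node equation is an explicit definition. So let $C$ be a component containing a cycle, with equations
$$f_v\vec a=t_v[\vec f,\vec a]\qquad(v\in C).$$

Call a type, or a position of that type, *high* if its level exceeds $n$. By (C1), high positions are inherited along all edges inside $C$. Following inheritance backwards, we see that a high type occurring in one antecedent of $C$ occurs in all of them.

*Step 1: replace high arguments by numerical indices.* For each such high type $\sigma$, take a variable $p_\sigma:N\to\sigma$. Obtain $\Gamma_v^-$ from $\Gamma_v$ by changing each high type to $N$. For $\vec u:\Gamma_v^-$, let $p\cdot\vec u:\Gamma_v$ result from applying the appropriate $p_\sigma$ at each high position.

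In $t_v[\vec f,p\cdot\vec u]$, each call to a node $w\in C$ has the form $f_w(p\cdot\vec s)$, by (C1). Replace these calls by $g_w\vec s$, innermost first. This gives a system
$$g_v\vec u=\Theta_v[p]\,\vec g\,\vec u\qquad(v\in C).$$
By (C2), the type $\Gamma_v^-\to\tau_v$ of $g_v$ has level at most $n+1$.

Write $f_w^p=\lambda\vec u.f_w(p\cdot\vec u)$. For variables $\pi_\sigma:N\to N$, define $\pi\cdot\vec u$ and $g_w^\pi$ in the same way. On the right-hand side of the new system, an index variable $u$ occurs only in $p_\sigma u$ or as an index argument of some $g_w$. Moreover, $p_\sigma$ occurs only applied to index variables. Therefore $\beta$-conversion gives
$$\Theta_v[p]\,\vec f^{\,p}\,\vec u=t_v[\vec f,p\cdot\vec u],\tag{7}$$
$$\Theta_v[p\circ\pi]\,\vec g^{\,\pi}\,\vec u=\Theta_v[p]\,\vec g\,(\pi\cdot\vec u).\tag{8}$$

*Step 2: solve the indexed system.* As the $k_v$ measured arguments take the $N$-positions of the original $\Gamma_v$, moving them to the front. As arcs take inheritance. Progress is then the size-change condition.

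The system is local. Each call passes its inherited measured arguments unchanged, with one exception: cond passes $y-1$ in the case $y\ne0$. So the test $E_{vw}$ is provably true at every call. For cond this uses the case distinction on $y=0$. For R we use (ER) under the binder.

Let $\vec g[p]$ be the solution from Theorem 7, with $m=n+1$. By (8), $\vec g[p]^\pi$ solves the system $\Theta[p\circ\pi]$. Uniqueness yields
$$\vdash g_v[p\circ\pi]\,\vec u=g_v[p]\,(\pi\cdot\vec u).\tag{9}$$

*Step 3: restore the high arguments.* For $\vec a:\Gamma_v$, define $p^{\vec a}_\sigma:N\to\sigma$ by cases. It sends $i$ to $a_i$ if position $i$ has type $\sigma$, and otherwise to the first entry of $\vec a$ of type $\sigma$. Let $\vec a^\flat$ result from $\vec a$ by putting the numeral $i$ at each high position $i$. Then $p^{\vec a}\cdot\vec a^\flat=\vec a$. Define
$$f_v=\lambda\vec a.\ g_v[p^{\vec a}]\,\vec a^\flat.$$

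Take $\vec a=p\cdot\vec u$. Let $\pi_\sigma$ be defined by the same cases as $p_\sigma^{\vec a}$, with the entries of $\vec u$ in place of those of $\vec a$. Then provably $p^{\vec a}=p\circ\pi$ and $\pi\cdot\vec a^\flat=\vec u$. So (9) and (ER) give $\vdash f_v^p=g_v[p]$. By (7),
$$f_v(p\cdot\vec u)=\Theta_v[p]\,\vec f^{\,p}\,\vec u=t_v[\vec f,p\cdot\vec u].$$
For variables $\vec a$, substituting $p^{\vec a}$ for $p$ and $\vec a^\flat$ for $\vec u$ proves the node equation.

If $\vec h$ is another provable solution, then $\vec h^p$ solves $\Theta[p]$ by (7). Hence $h_v^p=g_v[p]=f_v^p$. The same substitution and (ER) give $h_v=f_v$.

Each node has now received a term of polynomial size whose free variables belong to earlier components. Bind these variables in order by $\beta$-redexes, without substituting. The resulting closed terms have polynomial size. ∎

**The translation $*$.** Let $D^*$ be the root term of the solution for the minimal circuit of $D$. Let $*$ fix all other constants.

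If $D'$ is a sub-coderivation of $D$, the solution for $D$ restricts to a solution for $D'$. By uniqueness, its entry at $D'$ provably equals $D'^*$. Hence $T_{n+1}$ proves the translation of every axiom $D=\mathsf rD_1\cdots D_l$.

**The translation $\dagger$.** Let $\operatorname{lev}\tau\le n+1$ and $\theta=\tau\to N\to\tau$. Build a circuit $R$ whose root is cond with conclusion $\tau,\theta,N\Rightarrow\tau$.

* The left premiss has a finite derivation of $\lambda ah.a$.
* From the right premiss, pass by exchanges and a contraction to $\tau,\theta,N,\theta\Rightarrow\tau$, and apply L.
* The left premiss of this L is the root. Its right premiss, $\tau,\theta,N,N\to\tau\Rightarrow\tau$, has a finite derivation of $\lambda ahxu.ux$.

The only cycle has succedent $\tau$, creates no fresh position, and inherits the last argument of the root strictly. So $R$ is a constant of $CT_n^+$. Its node equations give
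$$Rah0=a,\qquad Rah(x+1)=h(Rahx)x.$$
Thus $\mathrm{rec}^\dagger=\lambda st\vec x.\,R\,(s\vec x)\,(\lambda zy.t\vec xyz)$ provably satisfies the recursor axioms. Let $\dagger$ fix all other constants. It is computable in polynomial time.

**Conclusion of the proof.** Let $U=CT_n^++T_{n+1}$. Translations preserve the logical axioms and all the rules. So $*$ sends theorems of $U$ to theorems of $T_{n+1}$, and $\dagger$ sends them to theorems of $CT_n^+$.

In $U$ the coderivation constants solve their own node equations, so $U\vdash D=D^*$ by Proposition 8. Also $U\vdash\mathrm{rec}=\mathrm{rec}^\dagger$, by (Ind) and (ER). Hence $U\vdash t=t^*$ and $U\vdash t=t^\dagger$ for every term $t$. It follows that
$$T_{n+1}\vdash\varphi^*\iff U\vdash\varphi\iff CT_n^+\vdash\varphi^\dagger$$
for every formula $\varphi$ of $U$. This proves part 1.

Part 2 follows by applying $\dagger$ to $s=s^*$ and $*$ to $t=t^\dagger$. Finally, the coderivations of $CT_n$ are closed under taking sub-coderivations. So the argument for $*$ applies equally to $CT_n+T_{n+1}$, which proves part 3. ∎

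## 5. Proof of Theorem 2

If $\operatorname{lev}\sigma\le n+1$, combine Theorem 1(3) with (K1). For the converse we work in $\mathfrak N$.

Let $P_0=N$ and $P_{l+1}=P_l\to N$. We use the standard fact that a type of level at most $l$ is a retract of $P_l$, and that $P_l$ is a retract of every type of level at least $l$ (see [LN, Ch. 4]). The maps are $\lambda$-definable from zero and numerical pairing and unpairing. The fact follows by induction on $l$, using pointwise pairing and dummy arguments.

Call a functional *explicit* if it is $\lambda$-definable from finitely many functionals of level at most $n+1$. The coderivation constants of $CT_n$ have level at most $n+1$. All conditionals are $\lambda$-definable from the predecessor and the numerical conditional. So every closed $CT_n$-term denotes an explicit functional.

Let $\varepsilon:P_n\to N$ be evaluation at $0$, or the identity if $n=0$. The functional
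$$Z\,H\,k=\varepsilon(H^k(0))\qquad(H:P_n\to P_n,\ k:N)$$
has level $n+2$ and is definable even in $T_n$. We show that it is not explicit.

Suppose it is. Then $ZHk$ is given by an $\eta$-long $\beta$-normal term $t$ of type $N$, whose constants and free variables have level at most $n+1$. By induction down this normal form, all arguments have level at most $n$, and all bound variables have level less than $n$.

Let $A$ be the set of functionals of type $P_n$. Call a set *small* if its cardinality is less than $|A|$. A type of level $l$ has cardinality $\beth_l$, and there are no bound variables if $n=0$. So the set of assignments to the bound variables of $t$ is small.

List the occurrences of $H$ in $t$ as $Hs_1,\dots,Hs_K$, so that occurrences inside $s_j$ come before the $j$-th. Fix $k=K+1$. We construct partial functions $H_0\subseteq\dots\subseteq H_K$ on $A$, and points $a_0,\dots,a_K\in A$, such that:

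* $\operatorname{dom}H_j$ is small and does not contain $a_j$;
* $H_j(a_{i-1})=a_i$ for $1\le i\le j$;
* under each assignment to the bound variables, the values of $Hs_1,\dots,Hs_j$ are the same for all total $H\supseteq H_j$.

Start with $H_0=\varnothing$ and $a_0=0$. Given $H_{j-1}$, the values of $s_j$ under all assignments are determined and form a small set $Q$. Choose
$$a_j\notin\operatorname{dom}H_{j-1}\cup Q\cup\{a_{j-1}\}.$$
Extend $H_{j-1}$ by $a_{j-1}\mapsto a_j$, and by the value $0$ at the remaining new points of $Q$. This maintains all three conditions.

Now $t$ has the same value for all total $H\supseteq H_K$. But $ZH(K+1)=\varepsilon(Ha_K)$ can take any value, since $a_K\notin\operatorname{dom}H_K$. So $Z$ is not explicit.

Finally, let $\operatorname{lev}\sigma\ge n+2$. The type of $Z$ is a retract of $\sigma$, and the image of $Z$ in $\sigma$ is $T_n$-definable. If this image were $CT_n$-definable, applying the retraction would make $Z$ explicit. ∎

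## 6. Proof of Theorem 3

Work in $\mathfrak N$ and put $k=2_j$. Call a progressing circuit *narrow* if its root sequent is $N\Rightarrow N$, all its types have level at most $n$, and each node on a cycle has at most $k$ antecedent positions.

**Step 1: small terms give narrow circuits.** Let $s:N\to N$ be a closed $CT_n$-term of size at most $k$. As in Section 5, take the long normal form of $sx$ over the coderivation constants of $s$, zero, successor, predecessor and the numerical conditional. Its arguments and bound variables have level at most $n$.

Translate this normal form into sequent calculus. Use R for abstractions, L for applications of variables, and cuts to supply the arguments of constants and to use their results. All types involved have level at most $n$. This adds only acyclic nodes to the circuits of the constants of $s$, whose antecedents have length at most $k$. So $s$ denotes the same function as a narrow circuit.

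**Step 2: a uniform representation of values.** For $i<n$ and $l\le n$, fix an embedding and a retraction
$$\mathrm{lam}_{il}:(P_i\to P_l)\to P_{\max(i+1,l)},\qquad \mathrm{app}_{il}\circ\mathrm{lam}_{il}=\mathrm{id}.$$
A value whose type has level $l\le n$ is represented by elements of $P_l$, as follows. A number represents itself. If $\sigma,\tau$ have levels $i,l$, then $f'$ represents $f:\sigma\to\tau$ when $\mathrm{app}_{il}f'a'$ represents $fa$ for all $a$ and all representatives $a'$ of $a$. We regard each $P_l$ as a retract of $P_n$ and suppress these maps.

Represent the inputs of a node by the list $\vec x$ of its numerical inputs and a function $\eta:N\to P_n$ giving representatives at its other positions. Let $\rho=(N\to P_n)\to P_n$. If $n=0$, omit $\eta$ and let $\rho=N$. In both cases $X=N\to\rho$ has level $n+1$.

Configurations now have the form $\langle G,v,\vec x\rangle$, where $G$ codes a circuit. Define $\Psi f\langle G,v,\vec x\rangle\eta$ to be the right-hand side of the node equation of $v$, computed on representatives:

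* a call to $w$ becomes $f\langle G,w,\vec y\rangle\eta'$, where $(\vec y,\eta')$ holds the representatives of its arguments;
* the application in L becomes $\mathrm{app}_{il}$;
* the abstraction in R becomes $\mathrm{lam}_{il}$.

This is a finite case distinction on rule names and levels, and the rearrangements of positions are primitive recursive in $G$ and $v$. So $\Psi$ is a single closed $T_0$-term, depending only on $n$.

**Step 3: an evaluator for narrow circuits.** Define $\rhd$ as in Theorem 7, keeping $G$ fixed and using inheritance of $N$-positions as arcs. If $G$ has $M$ nodes, put
$$\mu\langle G,v,\vec x\rangle=(v,M-v,x_1,\dots,x_k),$$
truncating $\vec x$ or padding it with zeros. Let $\prec$ and $Y$ come from Lemmas 5 and 4 for this $\mu$. Define $\Phi$ by (6), and let $F=Y\Phi$.

Let $G$ be narrow. A node repeated in a run of $G$ lies on a cycle, so nothing is truncated there. The argument in Theorem 7 shows that $\mu$ maps runs of $G$ to bad sequences. Also, $\Psi$ calls its argument only at $\rhd$-successors. Hence (1) gives
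$$Fh=\Psi(\lambda c.F(h^\frown c))(\operatorname{last}h)$$
for every run $h$ of $G$.

By $\prec$-induction on $h$, we obtain the following. If $h$ ends in $\langle G,v,\vec x\rangle$ and $(\vec x,\eta)$ represents $\vec a$, then $Fh\eta$ represents $f_v\vec a$. The cases L and R use the definition of representation. The other cases are immediate from the node equations.

So $F$ yields a $T_{n+1}$-term $V_k$ such that $V_k\,G\,x$ is the value of $G$ at $x$ whenever $G$ is narrow. The function
$$t_j=\lambda x.\,V_k\,x\,x+1$$
differs from every narrow circuit at the code of that circuit. By Step 1, no closed $CT_n$-term of size at most $k$ denotes it.

**Step 4: the size of $t_j$.** Only $Y$ depends on $j$. By the uniformity in Lemma 5, the ranks are $r\,k\,i$ for $0\le i\le k+2$, where $r$ is one closed $T_0$-term. Put
$$W=\lambda y\,i.\ J\,(r\,k\,i)\,(y(i-1)).$$
By Lemma 4, $Y=W^{k+3}(\lambda i.Y_0)(k+2)$.

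At any fixed type, the Church numeral for $k=2_j$ is $\beta$-equal to $\mathbf 2\,\mathbf 2\cdots\mathbf 2$, with $j$ suitably typed copies of $\mathbf 2=\lambda fx.f(fx)$. This term has size $2^{O(j)}$, including its types, and contains no recursor. Use it both to iterate $W$ and to write the number $k$. Then $t_j$ is a $T_{n+1}$-term of size $2^{O(j)}$. ∎

## 7. Lists

The circular system of [KPP] also has unit, sum, product and list types, and is compared with T over these types in the set-theoretic model. A circular proof there gives a finite system of node equations $f_v\vec a=t_v[\vec f,\vec a]$. At a traced list position, each call passes either an input list or, after case analysis, its tail. Validity requires that along every infinite path some trace passes to a tail infinitely often.

**Corollary 9.** Every valid system of this form has a unique set-theoretic solution. Terms of T with lists that denote it can be computed in polynomial time.

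*Proof.* The proof of Theorem 7 applies in the set-theoretic model with these types. Take $\rho$ to be the product of the $\rho_v$, and let $0$ be a fixed closed term of each type, chosen componentwise at products and pointwise at function types.

Write $|\vec a|$ for the tuple of lengths of the traced lists in $\vec a$, and put
$$\Theta_v\,\vec g\,\vec\ell\,\vec a=\big[\,\vec\ell=|\vec a|\ ?\ t_v[(\lambda\vec b.\,g_w|\vec b|\,\vec b)_w,\ \vec a]:0\,\big].$$
This system is local with measured arguments $\vec\ell$, and validity is the size-change condition. Its solutions correspond bijectively to those of the original system, through
$$f_v\vec a=g_v|\vec a|\,\vec a,\qquad g_v\vec\ell\,\vec a=[\vec\ell=|\vec a|\,?\,f_v\vec a:0].$$
Now apply Theorem 7. ∎

No restriction on contraction was used.

## References

* **[B]** A. M. Ben-Amram. General size-change termination and lexicographic descent. In *The Essence of Computation*, LNCS 2566, 2002.
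* **[BLKO]** S. Berardi, U. de'Liguoro, D. Kimura, D. Osorio-Valencia. An infinitary lambda calculus with global trace condition. arXiv:2606.23573, 2026.
* **[CD]** G. Curzi, A. Das. On the computational expressivity of (circular) proofs with fixed points. *Logical Methods in Computer Science* 21(4), 2025.
* **[D1]** A. Das. A circular version of Gödel's T and its abstraction complexity. arXiv:2012.14421, 2020.
* **[D2]** A. Das. On the logical strength of confluence and normalisation for cyclic proofs. FSCD 2021.
* **[FFSS]** D. Figueira, S. Figueira, S. Schmitz, Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. LICS 2011.
* **[GO]** L. Grotenhuis, D. Otten. A direct translation from abstract cyclic proofs to inductive proofs. arXiv:2602.12054, 2026.
* **[KPP]** D. Kuperberg, L. Pinault, D. Pous. Cyclic proofs, system T, and the power of contraction. POPL 2021.
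* **[LJB]** C. S. Lee, N. D. Jones, A. M. Ben-Amram. The size-change principle for program termination. POPL 2001.
* **[LN]** J. Longley, D. Normann. *Higher-Order Computability*. Springer, 2015.
* **[LW]** G. E. Leigh, D. Wehr. Unravelling cyclic first-order arithmetic. arXiv:2507.20865, 2025.
* **[S]** S. G. Simpson. Ordinal numbers and the Hilbert basis theorem. *Journal of Symbolic Logic* 53, 1988.
* **[T]** W. W. Tait. Constructive reasoning. In *Logic, Methodology and Philosophy of Science III*, 1968.
* **[VCW]** D. Vytiniotis, T. Coquand, D. Wahlstedt. Stop when you are almost-full. ITP 2012.
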